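# Selfish Creation of Scale-Free Networks: A Price Threshold and Provable Emergence

Claude

*Autonomous unpublished manuscript*

## Abstract

Real-world social networks have small diameter, high clustering and a power-law degree distribution. Bilò, Friedrich, Lenzner, Lowski and Melnichenko introduced the social network creation game to explain these properties by selfish behavior. They observed all three in simulations and asked for a proof.

We show that the answer depends on the price of closing a triangle. For every convex edge cost function and every $\beta\in(2,3]$, the threshold for the existence of scale-free equilibria with exponent $\beta$ is a price of order $n^{1-2/\beta}$. Hence the cost functions used in the simulations admit no scale-free equilibria as $n\to\infty$.

When the price is at least $4n$, we prove that selfish behavior does produce all three properties. Identical agents start from the empty network, meet at random, and always perform an available improving move of largest gain. They reach a pairwise stable network with logarithmic diameter, clustering coefficient at least $1/2-1/n$ and, with high probability, a power law with exponent $3$. The process uses no growth, geometry or degree-dependent payoffs. Adding an arrival phase yields every exponent in $(2,3)$, up to polylogarithmic factors in the degree tail.

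## 1 Introduction

Many large networks are built by their own members, each of whom pursues her own interest. Networks from unrelated domains nevertheless tend to agree in three respects:

- *Small world:* distances grow at most logarithmically with the number of nodes.
- *Clustering:* two neighbors of a typical node are adjacent with constant probability.
- *Power law:* the fraction of nodes of degree at least $k$ is of order $k^{1-\beta}$, with $\beta$ between $2$ and $3$.

Random graph models reproduce these properties, but they prescribe how links are chosen. Network creation games aim to derive the choice of links from incentives. A central question in the area is whether agents who only care about centrality and link costs create a network with all three properties.

Bilò et al. [3] proposed the *social network creation game (SNCG)* for this purpose. In this game a link needs the consent of both endpoints, and its price increases with their distance. Their simulations with up to $3000$ agents ended in equilibria that appeared to have all three properties. They left two problems open: to determine how the parameters influence the resulting networks, and to prove that sequential play produces realistic networks with high probability.

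**Our Contribution.** Let $\sigma(2)$ be the price of an edge that closes a triangle.

1. *A tight threshold.* A pairwise stable network whose degrees obey a power law with exponent $\beta\in(2,3]$ requires $\sigma(2)=\Omega(n^{1-2/\beta})$ (Theorem 1). Conversely, every admissible cost function with $\sigma(2)\ge150\,n^{1-2/\beta}$ has an equilibrium with this exponent, logarithmic diameter and constant clustering (Theorem 2).

2. *The simulated power laws do not persist.* The cost functions simulated in [3] have $\sigma(2)=O(\log n)$. For them the convergence statement proposed in [3] fails for every exponent $\beta>2$, whatever the initial network and the order of moves. This is consistent with the experiments: at $n=3000$ we have $n^{1-2/\beta}<15$, while the simulated prices were at least $36$.

3. *Provable emergence.* For every admissible cost function with $\sigma(2)\ge4n$, largest-gain dynamics with random meetings lead from the empty network to an exact equilibrium with all three properties. The diameter and clustering bounds hold for every sequence of meetings (Theorem 3). The degree exponent is $3$ (Theorem 4). An arrival phase tunes it to any value in $(2,3)$, up to polylogarithmic factors in the tail (Theorem 5).

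The power law in Theorem 4 comes from mutual choice. When two communities meet, the best link for both sides joins their most central members. The center of a much larger community stays central, so it keeps collecting links.

The process in item 3 is not the one simulated in [3]. It starts without edges, and two agents can link only after a chain of meetings has connected them. The condition $\sigma(2)\ge4n$ corresponds to constant prices when agents minimize their average distance instead of their distance sum.

**Model and Notation.** We follow [3]. A network is a graph $G=(V,E)$ on $n\ge4$ agents, with hop distance $d_G$. An admissible cost function is an increasing convex function $\sigma$ with $\sigma(0)=0$, which may depend on $n$. An edge $uv$ has price $c_G(uv)=\sigma(n)$ if it is a bridge, and $c_G(uv)=\sigma(d_{G-uv}(u,v))$ otherwise. The cost of agent $u$ is
$$cost(G,u)=\frac12\sum_{v:\,uv\in E}c_G(uv)+\sum_{v\in V}d_G(u,v).$$

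An *improving move* is either the deletion of an edge by an endpoint whose cost strictly decreases, or the addition of an edge that strictly decreases the cost of both endpoints. A network without improving moves is *pairwise stable* [11]. As in [3], we consider only connected equilibria.

We write $c=\sigma(2)/2$. Convexity gives
$$\sigma(d)\ge dc\qquad\text{for all }d\ge2.\tag{1}$$
Adding an edge never raises the price of another edge, and deleting an edge never lowers one.

The local clustering coefficient of a node is the fraction of pairs of its neighbors that are adjacent, and $0$ if it has fewer than two neighbors. Its average over all nodes is $CC(G)$.

Let $T(k)$ be the number of nodes of degree at least $k$. We call $G$ *$(\beta,\kappa,K)$-scale-free* if, for positive integers $k$,
$$T(k)\le\kappa\,nk^{1-\beta}\ \text{ for all }k,\qquad T(k)\ge\kappa^{-1}nk^{1-\beta}\ \text{ for all }k\le K.$$
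A family of networks is *scale-free with exponent $\beta$* if this holds with $\kappa=O(1)$ and $K=n^{\Omega(1)}$. Constants in asymptotic notation depend only on $\beta$.

**Related Work.** The SNCG descends from the network creation game of Fabrikant et al. [8] and its bilateral version by Corbo and Parkes [7]. The theorems of [3] concern existence, structure, diameter and efficiency of equilibria. Their evidence on degree distributions is experimental.

Preferential attachment [2, 21] explains power laws through growth. Avin et al. [1] obtain the preferential attachment rule as the equilibrium of a game in which nodes maximize their future degree, and Mandel and Venel [18] give another strategic foundation for it. Other games obtain realistic degrees from a model of web content [15], from a hyperbolic geometry [9], or from target degrees written into the payoffs [17]. Clustering arises in the games of [4, 5].

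Network formation by random meetings goes back at least to Watts [22]. Jackson and Rogers [10] combine random meetings with meetings of friends of friends in a growing network. König, Tessone and Zenou [14] let agents link to central partners while links decay, which leads to nested split graphs. We know of no earlier proof that improving moves in a distance-based network creation game generate all three properties.

Our analysis uses several existing tools. The degree-product sum in Section 2 is the $s$-metric of Li et al. [16]. Our meetings form the additive coalescent, whose description by random trees is due to Pitman [20]. The selfish choice of links resembles union by size, whose running time under this coalescent was studied in [6, 13]. The square-root scale in Lemma 3 is familiar from cutting down random trees [19]. Power laws from merging also appear in [12], in a non-strategic model where the nodes themselves are merged.

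## 2 Properties of Equilibrium Networks

We show that cheap triangles force many edges between nodes of high degree. Let
$$\Phi(G)=\sum_{uv\in E}\deg(u)\deg(v).$$

**Proposition 1.** *Every pairwise stable network satisfies $\Phi(G)\ge\dfrac{n(n-1)}{2(1+c)^2}$.*

*Proof.* For an ordered pair $(u,w)$ at distance $2$, let
$$S(u,w)=\{x:\ d(u,x)=2+d(w,x)\}.$$
Call the pair *light* if $|S(u,w)|\le c$. Adding $uw$ increases the edge cost of $u$ by at most $c$ and decreases her distance to every node of $S(u,w)$. The same holds for $w$. By stability, at least one of $(u,w)$ and $(w,u)$ is light.

Let $W_j$ be the number of walks of length $j$. There are $W_1$ ordered pairs of adjacent nodes. For every other ordered pair of distinct nodes $(x,y)$, fix a shortest path $x=v_0,\dots,v_D=y$. For $0\le i\le D-2$ we have $y\in S(v_i,v_{i+2})$ and $x\in S(v_{i+2},v_i)$. Consider the smallest $i$ for which $(v_i,v_{i+2})$ is light.

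- If $i=0$, then $(x,y)$ is determined by the walk $v_0v_1v_2$ and one of at most $c$ choices for $y$.
- If there is no such $i$, then $(v_D,v_{D-2})$ is light. So $(x,y)$ is determined by the walk $v_{D-2}v_{D-1}v_D$ and one of at most $c$ choices for $x$.
- If $i\ge1$, then both $(v_{i+1},v_{i-1})$ and $(v_i,v_{i+2})$ are light. So $(x,y)$ is determined by the walk $v_{i-1}v_iv_{i+1}v_{i+2}$ and one of at most $c^2$ choices.

Hence $n(n-1)\le W_1+2cW_2+c^2W_3$. Every walk can be extended, so $W_1\le W_2\le W_3=2\Phi(G)$, and the claim follows. ∎

A power law limits $\Phi$, however the nodes are wired.

**Proposition 2.** *Let $2<\beta<4$ and $\kappa\ge1$. If $T(k)\le\kappa nk^{1-\beta}$ for all $k$, then $\Phi(G)=O(\kappa^2n^{4/\beta})$.*

*Proof.* For a power of two $x$, let $V_x$ be the set of nodes with degree in $[x,2x)$. For $x\le y$ there are at most $|V_y|\min\{|V_x|,2y\}$ edges between $V_x$ and $V_y$. Their contribution to $\Phi$ is
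$$O\big(\kappa^2\,ny^{2-\beta}\min\{nx^{2-\beta},\,xy\}\big).$$
As $x$ doubles, the first term of the minimum decreases geometrically and the second increases geometrically. They agree at $x=(n/y)^{1/(\beta-1)}$. Summing over $x\le y$ therefore gives
$$O\big(\kappa^2\,ny^{3-\beta}\min\{y,\,(n/y)^{1/(\beta-1)}\}\big).$$
For $y\le n^{1/\beta}$ the exponent of $y$ in this bound is $4-\beta>0$. For $y\ge n^{1/\beta}$ it is $-(\beta-2)^2/(\beta-1)<0$. So the sum over $y$ has the order of the value at $y=n^{1/\beta}$, which is $\kappa^2n^{4/\beta}$. ∎

The two propositions together give the lower bound on the price.

**Theorem 1.** *Let $2<\beta<4$. If a pairwise stable network satisfies $T(k)\le\kappa nk^{1-\beta}$ for all $k$, then*
$$\sigma(2)+2=\Omega\big(n^{1-2/\beta}/\kappa\big).$$

In particular, if $\sigma(2)\le n^{o(1)}$, then no family of equilibria is scale-free with an exponent $\beta>2$, even if we allow $\kappa=n^{o(1)}$. For $\beta\ge4$ this follows from the case $\beta=3$. The proof uses only additions of edges between nodes at distance $2$. It therefore also applies to the bilateral game of [7], with $c$ equal to the price that an endpoint pays for an edge.

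## 3 Existence of Scale-Free Equilibria

For $\beta\in(2,3]$, the bound of Theorem 1 is tight for every shape of the cost function.

**Theorem 2.** *Let $\beta\in(2,3]$, let $n$ be sufficiently large, and let $\sigma(2)\ge150\,n^{1-2/\beta}$. Then there is a pairwise stable network that is $(\beta,O(1),n^{1-2/\beta})$-scale-free, has diameter $O(\log n)$, and satisfies $CC(G)\ge1/2-o(1)$.*

*Proof.* The network is a clique of hubs from which small trees of triangles hang.

*Construction.* Let $K=\lceil n^{1-2/\beta}\rceil$, so that $c\ge72K$. Let $q=\lceil8n/c\rceil=O(n^{2/\beta})$. Set $H=\lfloor\sqrt q\rfloor$ if $q\ge36^2$, and $H=1$ otherwise. Choose $n'\in\{n-1,n\}$ with the parity of $H$. With $\eta=\frac{\beta-2}{8(\beta-1)}$, define
$$t_i=\min\big\{K,\ \lfloor(\eta n/i)^{1/(\beta-1)}\rfloor\big\}\qquad\text{for }1\le i\le\eta n.$$
Comparison with an integral gives $\sum t_i\le n/8$. Append ones to this list until $H+2q+2\sum t_i=n'$. Distribute the entries among $q$ lists, always adding the next entry to a list of least sum. The sums of the lists then differ by at most $K$.

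Take a clique of $H$ *hubs* and assign the lists to the hubs as evenly as possible. The *depth* of a node is its distance to the clique. Each list defines a *branch* as follows. Start with two new nodes that form a triangle with the assigned hub. For each entry $t$ of the list, pick a childless node of least depth in the branch and attach $t$ new triangles to it, which gives it $2t$ children. Finally, if $n'=n-1$, attach one pendant node to a deepest node of the network.

The sizes of the branches, without the pendant node, are within $2K$ of $(n'-H)/q$. So every branch has at most $c/8+2K+1\le c/2$ nodes. If $H>1$, then $q\le9n/c$, and every branch has at least $c/18-2K\ge c/36$ nodes. In this case each hub has at least $36$ branches, so at least $c$ nodes hang from it.

*Deletions.* Deleting the pendant edge disconnects the network. Deleting a clique edge saves at most $c$ and increases the distance to more than $c$ nodes. Deleting any other edge turns a second edge of the same agent into a bridge. Her edge cost then changes by $\sigma(n)/2-2c\ge0$, by (1).

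*Additions.* Let $u,v$ be at distance $d\ge2$, where $u$ is not deeper than $v$. Then $v$ lies in a branch $B$, say with hub $g$, and $u$ is not the pendant node. We show that $u$ rejects the edge $uv$.

None of her edges becomes cheaper. Each lies in a triangle, except possibly an edge to the pendant node, and that edge remains a bridge. Every path from $v$ to a node outside $B$ passes through $g$, and $d(u,g)\le1+d(v,g)$. So $u$ gets closer only to nodes of $B$. She gains at most $(d-1)c/2$ and, by (1), pays at least $dc/2$.

*Degrees.* A node that received the entry $t$ has degree $2t+2$, and the other non-hubs have degree at most $3$. For $2\le k\le K$, exactly $\lfloor\eta nk^{1-\beta}\rfloor$ entries are at least $k$. Since $\beta\le3$, we have $K=O(n^{1/\beta})$, so this number is $\Theta(nk^{1-\beta})$. There are $O(n^{1/\beta})$ hubs, each of degree $O(n^{1/\beta})$. They respect the upper bound on $T(k)$, because $nk^{1-\beta}=\Omega(n^{1/\beta})$ for $k=O(n^{1/\beta})$.

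*Diameter and clustering.* Each completed level of a branch is at least twice as large as the previous one, so all depths are $O(\log n)$. At least $(n'-H)/2-1$ nodes are childless and lie in a triangle, and each has local clustering coefficient $1$. ∎

## 4 Dynamics of the SNCG

We now show that agents find such equilibria on their own. Throughout this section $\sigma(2)\ge4n$.

The process starts from the empty network. To compare disconnected networks, we set the distance between different components to a large constant $M\ge\sigma(n)+n$. No agent then wants to delete a bridge, so the connected equilibria are unchanged.

Agents learn about each other through *meetings*. A *community* is a maximal set of agents who are connected by the meetings held so far. The addition of an edge is *available* if its endpoints belong to the same community, that is, if a chain of acquaintances can introduce them. Deletions are always available. The *gain* of a move is the total cost decrease of the one or two agents who perform it.

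The *meeting process* repeats the following two steps until there is a single community.

1. Two agents from different communities meet.
2. As long as an improving move is available, an available improving move of largest gain is performed.

Ties are broken arbitrarily, even by an adversary who knows all future meetings. In a *random meeting* we choose uniformly an agent, then a community other than hers, and then a member of that community.

### 4.1 Convergence, Diameter and Clustering

A *cactus* is a connected graph in which every block is a triangle or a bridge. For a component $C$, let $D_C(v)=\sum_{x\in C}d(v,x)$. The nodes of $C$ that minimize $D_C$ are its *medians*, and they form the set $\operatorname{Med}(C)$.

**Lemma 1.** *In a component that is a cactus, no deletion is improving. If an addition $uv$ inside the component is improving, then $u$ and $v$ are incident to two distinct bridges that separate them.*

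*Proof.* Deleting a bridge is not improving by the choice of $M$. Deleting an edge of a triangle changes the agent's edge cost by $\sigma(n)/2-2c\ge0$.

Let $d=d(u,v)\ge2$. For the new edge, $u$ pays $\sigma(d)/2\ge dn$, while her distance sum decreases by at most $(d-1)n$. So one of her edges must become cheaper, and this can only be a bridge that separates her from $v$. The same holds for $v$. The two bridges differ because $u$ and $v$ are not adjacent. ∎

Call a community *settled* if it is a cactus with at most one bridge and, in case it has a bridge, all its medians are endpoints of that bridge. Singletons are settled. By Lemma 1, a settled community has no internal improving move.

**Lemma 2.** *Suppose that all communities are settled and that a meeting merges $A$ and $B$ into $C$. Then Step 2 adds an edge $ab$ with $a\in\operatorname{Med}(A)$ and $b\in\operatorname{Med}(B)$. It then adds at most one more edge, which closes a triangle on two bridges. Afterwards:*

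1. *$C$ is settled.*
2. *$C$ has at most three medians, each within distance $1$ of both $a$ and $b$.*
3. *If $P\in\{A,B\}$ satisfies $|P|>\frac23|C|$, then $\operatorname{Med}(C)\subseteq\operatorname{Med}(P)$.*

*Proof.* The first move must join some $a\in A$ to some $b\in B$. It decreases the cost of $a$ by
$$(M-1)|B|-D_B(b)-\sigma(n)/2>0,$$
and symmetrically for $b$. So the gain is largest exactly when $a$ and $b$ are medians.

If $A$ has a bridge, it is an edge $aa'$, and we let $s_A$ be the number of nodes on the side of $a'$. Otherwise let $s_A=0$. Define $b'$ and $s_B$ in the same way. Since $a$ and $b$ are medians, $s_A\le|A|/2$ and $s_B\le|B|/2$.

By Lemma 1, the only candidates for the next move are $ab'$, $a'b$ and $a'b'$, as far as these nodes exist. The first two are improving: each endpoint's edge cost changes by $2c-\sigma(n)/2\le0$, and her distance sum decreases. Their gains are, respectively,
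$$\sigma(n)-4c+|A|+s_B\qquad\text{and}\qquad\sigma(n)-4c+|B|+s_A.\tag{2}$$
The gain of $a'b'$ is at most $\sigma(n)-2\sigma(3)+4n\le\sigma(n)-4c$, so this edge is never chosen. By symmetry we may assume that either $A$ and $B$ have no bridge, or $ab'$ is added. In both cases the result is a cactus with at most one bridge, and Step 2 ends.

Let $Q=\{b\}$ in the first case and $Q=\{b,b'\}$ in the second. Up to an additive constant on each side,
$$D_C(v)=D_A(v)+|B|\,d(v,a)\ \text{ on }A,\qquad D_C(v)=D_B(v)+|A|\,d(v,Q)\ \text{ on }B.$$
Thus $a$ is the only minimizer on $A$. The minimizers on $B$ form the set $Q\cap\operatorname{Med}(B)$, which contains $b$. This proves (2). Moreover,
$$D_C(a)-D_C(b)=|B|-s_B-|A|.\tag{3}$$
This difference is positive if $|A|<|B|/2$ and negative if $|A|>|B|$, which proves the third claim.

It remains to locate the bridge. In the first case it is $ab$, which contains all medians. In the second case a bridge remains only if $aa'$ exists. Then $ab'$ was preferred to $a'b$, so comparing the two gains gives $|A|+s_B\ge|B|+s_A>|B|$. By equation (3), $a$ is the only median, and $C$ is settled. ∎

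We call $ab$ the *meeting link*, and we let $\ell(v)$ be the number of meeting links at $v$. Every bridge is a meeting link, and every triangle contains two. Hence
$$\ell(v)\le\deg(v)\le2\ell(v).\tag{4}$$

**Theorem 3.** *For every sequence of meetings, the process ends after fewer than $3n/2$ moves in a pairwise stable network $G$. Its diameter is at most $2\log_{3/2}n$, and $CC(G)\ge1/2-1/n$. All but at most two nodes $v$ have local clustering coefficient $1/(\deg(v)-1)$.*

*Proof.* By Lemma 2, the final network is a settled cactus with $n-1$ meeting links and at most $(n-1)/2$ other edges. At the end all moves are available, so the network is pairwise stable.

We show by induction that $d(x,m)\le\log_{3/2}|C|$ for every community $C$, every $x\in C$ and every $m\in\operatorname{Med}(C)$. Let $P$ be the one of the two merged communities that contains $x$. If $|P|>\frac23|C|$, then $m$ is a median of $P$ and the induction hypothesis applies. Otherwise $m$ is within distance $1$ of a median of $P$, so $d(x,m)\le\log_{3/2}|P|+1\le\log_{3/2}|C|$.

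A node $v$ that is not on the bridge lies in exactly $\deg(v)/2$ triangles, which gives the local formula. Root the cactus at any node. Every node with children has at least two, with at most one exception. So at least $n/2$ nodes are childless, and all but at most one of them have local clustering coefficient $1$. ∎

An inverse relation between degree and local clustering was also seen in the simulations of [3].

### 4.2 The Degree Distribution

Now let all meetings be random. With $j$ communities present, two given agents from communities of sizes $x$ and $y$ meet with probability
$$\frac{x+y}{n(j-1)\,xy}.\tag{5}$$
Every community other than $V$ and the singletons occurs once as a union and once as a part of a union. So the factors $(x+y)/(xy)$ multiply to $n$ along any sequence of meetings, and all sequences are equally likely. The meetings therefore form a uniformly random labeled tree whose edges are in uniformly random order [20].

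If the agents who meet simply linked to each other, they would create this tree, which has no power law and has diameter of order $\sqrt n$. The selfish choice of partners changes the outcome.

**Theorem 4.** *For every $\varepsilon>0$ there is a constant $\kappa$ such that, with probability at least $1-\varepsilon$, the final network is $(3,\kappa,\sqrt n/\kappa)$-scale-free. Moreover, for every $K=o(\sqrt n)$, with probability $1-o(1)$ we have $T(k)=\Theta(n/k^2)$ for all $k\le K$ simultaneously, with absolute constants.*

We reveal the history backwards, starting from $V$. To *split* a community means to reveal the two *parts* from which it was merged.

**Lemma 3.** *Given the splits revealed so far, the histories of the unsplit communities are independent. For an unsplit community of size $s\ge2$:*

1. *The size $Z$ of its smaller part satisfies $\Pr[Z=z]=\Theta(z^{-3/2})$ for $1\le z\le s/2$. In particular, $\mathbb E[Z]=\Theta(\sqrt s)$.*
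2. *If we repeatedly pass to a larger part until we reach a singleton, then the number $\Lambda$ of communities visited satisfies $\Pr[\Lambda\ge t]=O((\sqrt s/t)^3)$ for all $t>0$.*

*Proof.* Remove the last edge from a uniform edge-ordered tree and condition on the two node sets. What remains are two independent uniform edge-ordered trees, which gives the independence. By Cayley's and Stirling's formulas, for $z<s/2$,
$$\Pr[Z=z]=\binom sz\frac{z^{z-1}(s-z)^{s-z-1}}{(s-1)s^{s-2}}=\Theta(z^{-3/2}).$$
For $z=s/2$ the expression is halved.

In each step towards a singleton, the square root of the current size $s$ drops by at least $Z/(2\sqrt s)$, which has expectation $\Omega(1)$. So the expected number of steps is $O(\sqrt s)$. By Markov's inequality, from any size at most $s$, a suitable number $O(\sqrt s)$ of further steps suffices with probability at least $1/2$. Hence $\Lambda/\sqrt s$ has an exponential tail, uniformly in $s$. ∎

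Call a community *lopsided* if its larger part contains more than two thirds of its members. Join each lopsided community to its larger part. This partitions all communities that ever exist into maximal chains $C_0\supset C_1\supset\dots\supset C_r$, which we call *runs*. The *size* of this run is $|C_0|$, and its *length* is $r+1$. Runs depend only on the meetings and not on how ties are broken. By Lemma 2,
$$\operatorname{Med}(C_0)\subseteq\dots\subseteq\operatorname{Med}(C_r),\qquad|\operatorname{Med}(C_r)|\le3.\tag{6}$$

We first show that there are many nodes of high degree.

**Lemma 4.** *There is a constant $\delta>0$ such that $\Pr[T(k)<\delta n/k^2]\le2e^{-\delta n/k^2}$ for all integers $1\le k\le\delta\sqrt n$.*

*Proof.* Let $L=\gamma k^2$ for a large integer constant $\gamma$. By choosing $\delta$ small we may assume $L\le n$.

*A community of size $s\ge L$ contains a node of degree at least $k$ with probability at least $1/2$.* Pass to a larger part $3k$ times, stopping early at a singleton. The discarded parts have expected total size $O(k\sqrt s)$, which is at most $s/8$ for large $\gamma$. With probability at least $1/2$ their total size is below $s/4$. In that case all $3k$ split communities are lopsided. By (6), their $3k$ meeting links all touch one set of at most three nodes, so one of these nodes has degree at least $k$.

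*There are many disjoint communities of size at least $L$.* Starting from $V$, split communities of size at least $4L$ until none is left. For each split, put
$$I=\mathbf 1[Z\ge L],\qquad Y=(Z/L)\,\mathbf 1[Z<L].$$
Given the past, Lemma 3 yields $\mathbb E[I]=\Omega(L^{-1/2})$ and $\mathbb E[Y]=O(L^{-1/2})$. At most one of $I$ and $Y$ is nonzero. So for a small constant $\lambda\in(0,1]$,
$$\mathbb E\big[e^{\lambda Y-I}\big]\le1+2\lambda\,\mathbb E[Y]-\tfrac12\mathbb E[I]\le1.$$
Hence $\exp(\lambda\sum Y-\sum I)$ is a supermartingale. Except with probability $e^{-\lambda n/(2L)}$, at the end we have
$$\sum Y\le\frac n{2L}+\frac1\lambda\sum I.$$

The final partition has $J=1+\sum I$ communities with size in $[L,4L)$. The other communities have total size $L\sum Y$. Therefore $n\le4LJ+L\sum Y$, which gives $J\ge\lambda n/(10L)$.

The histories of these $J$ communities are independent. By Hoeffding's inequality, the event from the first paragraph occurs in at least $J/4$ of them, except with probability $e^{-J/8}$. ∎

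Next we prove the matching upper bound.

**Lemma 5.** *There is a constant $\Gamma$ such that, for all real $k,x\ge1$,*
$$\Pr\big[T(2k)\ge3(\Gamma+x)\,n/k^2\big]\le e^{-xn/k^2}\qquad\text{and}\qquad\Pr\big[T(2x\sqrt n)\ge1\big]=O(x^{-5/2}).$$

*Proof.* We first show that, for every $L>0$, at most $4n/L$ runs have size greater than $L$. We may assume $L<n$. The first community of a run is either $V$ or contains at most two thirds of the community into which it merges. In the second case, if its size exceeds $L$, then both parts of that merger have size greater than $L/2$. The communities of size greater than $L/2$ form a tree under inclusion with at most $2n/L$ leaves. So there are at most $2n/L-1$ such mergers. Each starts at most two runs, which proves the count.

Let $\theta=1-(2/3)^{1/12}$. Call a run of size $s$ *bad* if $s>k^2$ or if its length is at least $\theta k(s/k^2)^{1/12}$. Let $R$ be the number of bad runs. We claim that
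$$T(2k)\le3R.\tag{7}$$

Say that a run *belongs* to the at most three medians of its last community. Each meeting link at a node $v$ is made for a different community of which $v$ is a median. So, by (6), $\ell(v)$ is at most the total length of the runs that belong to $v$. These runs are disjoint segments of the chain of communities containing $v$, so their sizes decrease by a factor of at least $3/2$ from one to the next. If none of them is bad, then
$$\ell(v)<\theta k\sum_{i\ge0}(2/3)^{i/12}=k.$$
Together with (4), this proves (7).

Now reveal the runs one at a time, always choosing a run whose first community is already known. By Lemma 3, a run of size $s$ is bad with conditional probability at most
$$q(s)=O\big(\min\{1,(s/k^2)^{5/4}\}\big).$$
This also holds for $s=1$, where the length is $1$. At most $4n/k^2$ runs have size above $k^2$, and at most $8\cdot2^in/k^2$ runs have size in $(2^{-i-1}k^2,2^{-i}k^2]$. So for every history
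$$\sum_{\text{runs}}q(s)=O\Big(\frac n{k^2}\sum_{i\ge0}2^{-i/4}\Big)\le\frac{\Gamma n}{2k^2}\tag{8}$$
for a suitable constant $\Gamma$. An indicator $X$ with mean at most $q$ satisfies $\mathbb E[e^{X-2q}]\le1$. Multiplying over the runs and using (8) gives $\mathbb E[e^R]\le e^{\Gamma n/k^2}$. Markov's inequality and (7) yield the first statement.

For $k=x\sqrt n$, no run has size above $k^2$, and only the indices with $2^{i+1}>x^2$ contribute to (8). Thus $\mathbb E[R]=O(x^{-5/2})$, which yields the second statement. ∎

*Proof of Theorem 4.* Apply Lemma 5 to all powers of two $k\le\sqrt n$, with a large constant $x$. The failure probabilities sum to at most $2e^{-x}$. Since $T$ is monotone, outside these events $T(k)=O(xn/k^2)$ for $k\le2\sqrt n$, and $T(k)=O(x)$ for larger $k$. Except with probability $O(x^{-5/2})$, we also have $T(2x\sqrt n)=0$. So $T(k)=O(x^3n/k^2)$ for all $k$, with failure probability at most $\varepsilon/2$ if $x$ is large enough.

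Apply Lemma 4 to all powers of two $k\le2\sqrt n/\kappa$. For large $\kappa$ the failure probabilities sum to at most $\varepsilon/2$, and monotonicity gives the lower bound for all $k\le\sqrt n/\kappa$.

For the last statement, apply both lemmas with $x=1$ to the powers of two up to $2K$. The failure probabilities sum to $o(1)$. ∎

### 4.3 Exponents Between Two and Three

Fix $\beta\in(2,3)$, and let $\tau=\beta-1$ and $p=1/\tau$. We begin the process with an *arrival phase* in the style of Simon [21]. For $t=1,\dots,n-1$, with probability $p$, agent $t+1$ meets a uniformly random agent among $1,\dots,t$. Afterwards random meetings take place as before. Theorem 3 still applies.

**Theorem 5.** *With the arrival phase, the final network is $(\beta,O(\log^4n),n^{1/5})$-scale-free with probability $1-o(1)$.*

*Proof.* *Lower bound.* During the arrival phase, communities absorb only singletons. By induction, each community has a node adjacent to all its other members, because such nodes are exactly its medians and the newcomer links to one of them. Degrees never decrease. So it suffices to count the communities of size greater than $k$ at the end of this phase.

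Agent $i$ founds a community with probability at least $1-p$. Its size $S$ then grows by one in step $t$ with probability $pS/t$. At the end of the phase,
$$\mathbb E[S]=\mu_i:=\prod_{t=i}^{n-1}\Big(1+\frac pt\Big)=\Theta\big((n/i)^p\big),\qquad\mathbb E[S(S+1)]=2\prod_{t=i}^{n-1}\Big(1+\frac{2p}t\Big)\le2\mu_i^2.$$
The Paley–Zygmund inequality gives $\Pr[S\ge\mu_i/2]\ge1/8$. For $k\le n^{1/5}$, the expected number of communities of size greater than $k$ is therefore $\Omega(nk^{-\tau})$, which is $\Omega(n^{3/5})$. Changing the choice of one agent changes this number by at most $2$. McDiarmid's inequality and a union bound over $k$ give the lower bound.

*Upper bound.* The second moment above gives $\mathbb E[S^\tau]=O(n/i)$. So at the end of the arrival phase, $P_0=\sum_C|C|^\tau$ has expectation $O(n\log n)$. Note that $P_0\ge n$. We now condition on the arrival phase.

We use the following inequality for $x,y\ge0$:
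$$(x+y)\big((x+y)^\tau-x^\tau-y^\tau\big)\le\tau\,(x^\tau y+xy^\tau).\tag{9}$$
Subadditivity of $u\mapsto u^{\tau-1}$ gives $(x+z)^\tau-z^\tau\le x^\tau+\tau xz^{\tau-1}$. Integrating over $z\in[0,y]$ and rearranging yields (9).

Suppose that the communities carry weights $w(C)\ge|C|$ that add under mergers and have total $\rho n$. By (5), when $j$ communities are present, $A$ and $B$ merge with probability at most $(w(A)+w(B))/(n(j-1))$. By (9), one meeting therefore multiplies the expectation of $\sum_Cw(C)^\tau$ by at most
$$1+\frac{\rho\tau}{j-1}.\tag{10}$$
Taking $w(C)=|C|$ shows that, when $j$ communities remain,
$$\mathbb E\Big[\sum_C|C|^\tau\Big]=O\big(P_0\,(n/j)^\tau\big).$$

Divide the random meetings into $O(\log n)$ epochs, each of which reduces the number of communities from some $j$ to $\lceil j/2\rceil$. At the start of an epoch, set $w(C)=|C|+n/j$, so that $\rho=2$. The factors (10) multiply to $O(1)$ over the epoch. Hence at its end we still have $\mathbb E[\sum_Cw(C)^\tau]=O(P_0(n/j)^\tau)$.

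A community formed from $m_C$ of the epoch's initial communities has $w(C)\ge m_Cn/j$, so $\mathbb E[\sum_Cm_C^\tau]=O(P_0)$. By Lemma 2, it received fewer than $2m_C$ edges during the epoch. Thus the $\tau$-th powers of the degree increases in one epoch have expected sum $O(P_0)$. The same bound holds for the arrival phase.

By convexity, summing over the epochs gives $\mathbb E[\sum_v\deg(v)^\tau]=O(P_0\log^\tau n)$. Without the conditioning, this expectation is $O(n\log^3n)$. By Markov's inequality, with probability $1-o(1)$ we have $\sum_v\deg(v)^\tau\le n\log^4n$. Then $T(k)\le nk^{-\tau}\log^4n$ for all $k$. ∎

## 5 Conclusion

Whether the SNCG explains real-world networks depends on the price of a triangle. Below order $n^{1-2/\beta}$ it has no scale-free equilibria with exponent $\beta\in(2,3]$, and this rules out the cost functions of the original experiments. Above this order it has equilibria with all three core properties. From a price of $4n$ on, identical selfish agents who meet at random provably build such equilibria.

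Several questions remain open. We do not know whether a natural process reaches scale-free equilibria at prices between the threshold and $4n$. We also do not know how the process of [3] behaves at polynomial prices. Finally, the networks built in Section 4 are trees of triangles, and it would be valuable to prove emergence for networks that are also robust against node failures.
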